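\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,braket,times,fullpage}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\epsilon}
\newcommand{\val}{\operatorname{val}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title{Strong Refutation for Random Quantum $k$-SAT by Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chan and Xu proved that random quantum $3$-SAT can be strongly refuted in classical polynomial time at constant
constraint density, using the quantum Sum-of-Squares hierarchy. We give a short elementary proof of their theorem.
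Our algorithm only counts clauses. Its analysis rests on one operator inequality, which removes a qubit from every
clause, and on a Chernoff bound. The same proof works for quantum $k$-SAT for every fixed $k$.
\end{abstract}

\paragraph{AI Disclosure:} This paper was written by an AI system. Section~\ref{sec:overview} credits the ideas taken
from earlier work.

\tableofcontents

\section{Introduction}

An instance of quantum $k$-SAT, or $k$-QSAT, is a list of clauses on $n$ qubits, each forbidding one pure state of $k$
of the qubits. When every forbidden state is a computational basis vector, this is classical $k$-SAT. The problem is due
to Bravyi~\cite{Bra06}, who showed that it is easy for $k=2$ and $\mathrm{QMA}_1$-complete for $k\ge4$. Gosset and
Nagaj~\cite{GN16} extended the hardness to $k=3$.

In random $k$-QSAT~\cite{LMSS10,LLMSS10}, there are about $\Delta n$ clauses, with random scopes and Haar-random
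forbidden states. Such an instance is typically satisfiable when the density $\Delta$ is small~\cite{LLMSS10,AKS12}, and
unsatisfiable when $\Delta$ is a large constant~\cite{LMSS10,BMR10,Rav26}. \emph{Strong refutation} asks for more than
unsatisfiability: an efficient algorithm must certify that every state violates a constant fraction of the clauses of
the given instance.

For classical random $3$-SAT, Feige's hypothesis~\cite{Fei02} says that this is impossible at constant density. The known
algorithms need $\Delta$ of order at least $\sqrt n$ (see~\cite{AOW15}), and Sum-of-Squares lower bounds nearly match
them~\cite{KMOW17}. Chan and Xu~\cite[Theorem~1.1]{CX26} recently showed that constant density does suffice for random
$3$-QSAT. Their theorem is the case $k=3$ of the following.

\begin{theorem}\label{thm:main}
For every $k\ge2$ there are constants $\delta,\Delta_0>0$ and a deterministic classical polynomial-time algorithm with
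these two properties.
\begin{enumerate}
\item Every $k$-QSAT instance that the algorithm accepts has value at most $1-\delta$.
\item For every constant $\Delta\ge\Delta_0$, the algorithm accepts a random $k$-QSAT instance with $n$ qubits and
$\Delta n$ expected clauses with probability $1-o(1)$ as $n\to\infty$.
\end{enumerate}
\end{theorem}

Neither $\delta$ nor the algorithm depends on $\Delta$. Our constants are explicit but far from practical: for $k=3$ we
get $\delta=2^{-960}$ and $\Delta_0=2^{939}$. The randomness of the scopes plays almost no role
(Remark~\ref{rem:semirandom}).

\subsection{Proof Overview}\label{sec:overview}

The proof in~\cite{CX26} analyzes a semidefinite relaxation. It controls two-qubit marginals with Grothendieck's
inequality, decorrelates them by quantum conditioning, and repairs approximate pairwise independence to exact pairwise
independence. It then treats biased and nearly uniform marginals separately, the latter by counting ``bow-ties'' of two
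clauses. We need none of these steps, because we never try to make the state pairwise independent.

\paragraph{Reduction to Product Clauses}
Fix $L_j$ distinct one-qubit directions for each position $j$ of a clause. A constant fraction of the clauses forbid a
state very close to a tensor product of these directions. We keep those clauses, say $M$ of them, and round them to
product clauses.

\paragraph{Removing One Qubit}
Let $H_j$ be the Hamiltonian obtained by keeping only the first $j$ tensor factors of every rounded clause. Consider the
clauses whose $j$th qubit is $v$. They form a sunflower with center $v$ and disjoint petals, so we can measure all the
petals at once. Call a clause active if its first $j-1$ factors are all observed. The center can be nearly orthogonal
to only one of the $L_j$ directions, and each active clause with any other direction costs energy at least $L_j^{-2}$.
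Since the directions are random, the exempt clauses number at most $2M/L_j$ in total over all $v$. Hence
\[ H_j\succeq L_j^{-2}\Bigl(H_{j-1}-\frac{2M}{L_j}\,I\Bigr). \]
Empty clauses are always violated, so $H_0=MI$. If the $L_j$ grow quickly enough, induction gives
$H_k\succeq\Omega(M)\,I$. Classical clauses offer only two directions, so half of them may be exempt, and the argument
already gives nothing for $H_2$.

\paragraph{Earlier Ideas}
From Chan and Xu~\cite{CX26} we take the restriction to nearly product clauses and the use of non-parallel factors on a
shared qubit. Laumann, L\"auchli, Moessner, Scardicchio, and Sondhi~\cite{LLMSS10} characterized satisfiability by
product states using the fact that a qubit can be orthogonal to only one of several non-parallel directions. Bravyi,
Moore, and Russell~\cite{BMR10} split a sunflower according to its active petals to compute the dimension of its
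satisfying subspace, and Lemma~\ref{lem:sunflower} is an energy version of their decomposition. Bounding a Hamiltonian
by summing over stars goes back to Anderson~\cite{And51}. What we add is the use of sunflowers to compare $H_j$ with
$H_{j-1}$, and the induction on $j$.

\paragraph{Organization}
Section~\ref{sec:prelim} sets up the model. Section~\ref{sec:main} gives the algorithm and deduces
Theorem~\ref{thm:main} from one deterministic lemma and one probabilistic lemma. These are proved in
Sections~\ref{sec:sunflower} and~\ref{sec:concentration}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $k$ is fixed, $\norm{\cdot}$ is the operator norm, and $A\succeq B$ means that $A-B$ is positive
semidefinite. An operator on some of the qubits is extended by the identity on the others.

\subsection{Random Model}

An instance $\cI$ on qubits $[n]$ has a set $\cE$ of $m$ clauses. A clause $e$ consists of a scope $(e_1,\dots,e_k)$ of
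distinct qubits and a projector $\Pi_e=\ket{\psi_e}\bra{\psi_e}$ on them. For $m\geq 1$, put
\[ H=\sum_{e\in\cE}\Pi_e,\qquad
\val(\cI)=\max_{\rho}\frac1m\sum_{e\in\cE}\operatorname{Tr}\bigl[(I-\Pi_e)\rho\bigr]=1-\frac{\lambda_{\min}(H)}m, \]
where $\rho$ ranges over all $n$-qubit states.

We use the random model of~\cite{CX26}. Each $k$-subset of $[n]$ becomes a scope independently with probability
$p=\Delta n/\binom nk$. Each scope then receives, independently, a uniformly random order and a Haar-random unit vector
$\psi_e\in(\C^2)^{\otimes k}$.

We use two standard facts about unit vectors $\phi,\psi\in\C^K$. First,
\begin{equation}\label{eq:distance}
\bigl\lVert\ket\phi\bra\phi-\ket\psi\bra\psi\bigr\rVert=\sqrt{1-|\braket{\phi|\psi}|^2}.
\end{equation}
Second, if $\phi$ is fixed and $\psi$ is Haar-random, then
\begin{equation}\label{eq:cap}
\Pr\bigl[\,|\braket{\phi|\psi}|^2\ge1-t\,\bigr]=t^{K-1}\qquad(0\le t\le1).
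\end{equation}

\subsection{One-Qubit Directions}

For integers $L\ge2$ and $0\le b<L$, let $P_{L,b}$ be the projector onto
\[ u_{L,b}=\cos(\pi b/L)\ket0+\sin(\pi b/L)\ket1 . \]
For $b\ne b'$ we have $|\braket{u_{L,b}|u_{L,b'}}|\le\cos(\pi/L)$.

\begin{lemma}\label{lem:directions}
For every unit vector $x\in\C^2$, at most one $b$ satisfies $\bra xP_{L,b}\ket x<L^{-2}$.
\end{lemma}

\begin{proof}
For $b\ne b'$, the eigenvalues of $P_{L,b}+P_{L,b'}$ are $1\pm|\braket{u_{L,b}|u_{L,b'}}|$. Both are at least
$1-\cos(\pi/L)=2\sin^2(\pi/2L)\ge2L^{-2}$.
\end{proof}

\section{Proof of Main Theorem}\label{sec:main}

\subsection{Nearly Product Clauses}

Define the constants
\[ L_1=4,\qquad L_{j+1}=2L_j^3,\qquad \eps=L_k^{-3}. \]
A \emph{label} is a tuple $a=(a_1,\dots,a_k)$ of integers with $0\le a_j<L_j$. It names the product projector
\[ P_a=P_{L_1,a_1}\otimes\dots\otimes P_{L_k,a_k}. \]
By~\eqref{eq:distance}, the projectors of two distinct labels are at distance at least
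$\sin(\pi/L_k)\ge2/L_k>2\eps$. So a clause projector is within distance $\eps$ of at most one $P_a$.
By~\eqref{eq:distance} and~\eqref{eq:cap}, for a Haar-random clause this happens with the same probability
$\eps^{2(2^k-1)}$ for each $a$. The total probability is the positive constant
\[ r=L_1\cdots L_k\cdot\eps^{2(2^k-1)}. \]

\begin{definition}[Good]\label{def:good}
A clause is \emph{clean} if it shares at most one qubit with each other clause. A clean clause $e$ is \emph{good} if
$\norm{\Pi_e-P_a}\le\eps$ for some label $a$, which we then denote by $a(e)$. Let $\cG$ be the set of good clauses, and
let $M=|\cG|$.
\end{definition}

\begin{definition}[Balanced]\label{def:balanced}
For $1\le j\le k$, let
\[ D_j=\sum_{v\in[n]}\ \max_{0\le b<L_j}\ \bigl|\{e\in\cG: e_j=v,\ a_j(e)=b\}\bigr| . \]
The instance is \emph{balanced} if $D_j\le2M/L_j$ for every $j$.
\end{definition}

The next two lemmas are proved in Sections~\ref{sec:sunflower} and~\ref{sec:concentration}, respectively.

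\begin{lemma}\label{lem:energy}
Every balanced instance satisfies $H\succeq\eps M\cdot I$.
\end{lemma}

\begin{lemma}\label{lem:random}
Let $\Delta\ge\Delta_0:=4L_k^2/r$ be a constant. With probability $1-o(1)$, a random instance is balanced and has
$M\ge rm/2>0$.
\end{lemma}

\subsection{Wrapping Up}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The algorithm finds the good clauses and their labels, and computes $D_1,\dots,D_k$. It accepts if the instance is
balanced and $M\ge rm/2>0$. There are only constantly many labels, so this takes polynomial time. By
Lemma~\ref{lem:energy}, an accepted instance has
\[ \val(\cI)\le1-\eps M/m\le1-\delta,\qquad\text{where }\delta:=\eps r/2 . \]
By Lemma~\ref{lem:random}, a random instance is accepted with probability $1-o(1)$.
\end{proof}

\begin{remark}[Precision]
It suffices to read $O(\log n)$ bits of each amplitude. By~\eqref{eq:distance}, the only test involving real numbers is
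whether $\bra{\psi_e}P_a\ket{\psi_e}\ge1-\eps^2$. Compute each left-hand side to within $n^{-2}$, and decline to accept
if any computed value is within $n^{-2}$ of $1-\eps^2$. Otherwise every test is decided correctly. By~\eqref{eq:cap},
each left-hand side has bounded density, so on a random instance this exception has probability $O(1/n)$.
\end{remark}

\section{Strong Refutation from Sunflowers}\label{sec:sunflower}

\begin{lemma}[Sunflower bound]\label{lem:sunflower}
Let $Q_1,\dots,Q_d$ be commuting orthogonal projectors on a finite-dimensional Hilbert space $\cK$. Let
$b_1,\dots,b_d\in\{0,\dots,L-1\}$, with no value occurring more than $\mu$ times. Then, on $\C^2\otimes\cK$,
\[ \sum_{i=1}^dP_{L,b_i}\otimes Q_i\ \succeq\ L^{-2}\Bigl(\sum_{i=1}^dI\otimes Q_i-\mu I\Bigr). \]
\end{lemma}

\begin{proof}
Take a common orthonormal eigenbasis of the $Q_i$. Both sides are block diagonal, with one block $\C^2\otimes y$ for
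each basis vector $y$. With $S=\{i:Q_iy=y\}$, the inequality on that block reads
\[ \sum_{i\in S}P_{L,b_i}\succeq L^{-2}(|S|-\mu)\,I . \]
This holds by Lemma~\ref{lem:directions}: for any unit $x\in\C^2$, the terms $\bra xP_{L,b_i}\ket x$ are nonnegative,
and all but at most $\mu$ of them are at least $L^{-2}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
For $e\in\cG$ and $0\le j\le k$, let
\[ Q_{e,j}=P_{L_1,a_1(e)}\otimes\dots\otimes P_{L_j,a_j(e)}\quad\text{acting on qubits }e_1,\dots,e_j,
\qquad H_j=\sum_{e\in\cG}Q_{e,j}, \]
where $Q_{e,0}=I$. We show by induction on $j$ that
\begin{equation}\label{eq:induction}
H_j\succeq\frac{4M}{L_{j+1}}\,I .
\end{equation}
For $j=0$ both sides equal $MI$.

Let $j\ge1$. Fix a qubit $v$, and consider the good clauses $e$ with $e_j=v$. They are clean and all contain $v$, so no
two of them share any other qubit. Their projectors $Q_{e,j-1}$ therefore act on disjoint sets of qubits that avoid $v$,
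and so they commute. Apply Lemma~\ref{lem:sunflower} to these projectors, with $L=L_j$, with $v$ as the factor $\C^2$,
and with $\mu$ equal to the $v$th summand of $D_j$. Each good clause is counted for exactly one $v$, so summing over $v$
gives $H_j\succeq L_j^{-2}(H_{j-1}-D_jI)$. By the induction hypothesis and balance,
\[ H_j\succeq\frac1{L_j^2}\Bigl(\frac{4M}{L_j}-\frac{2M}{L_j}\Bigr)I=\frac{2M}{L_j^3}\,I=\frac{4M}{L_{j+1}}\,I . \]
This proves~\eqref{eq:induction}. In particular, $H_k\succeq2\eps M\cdot I$.

Finally, $\Pi_e\succeq Q_{e,k}-\eps I$ for each good clause, and $\Pi_e\succeq0$ for the other clauses. Thus
$H\succeq H_k-\eps M\cdot I\succeq\eps M\cdot I$.
\end{proof}

\section{Concentration}\label{sec:concentration}

We use the Chernoff bound $\Pr[X\ge2\E X]\le\exp(-\E X/3)$ for a binomial random variable $X$
\cite[Theorem~4.4]{MU05}.

\begin{proof}[Proof of Lemma~\ref{lem:random}]
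Since $p=O(n^{1-k})$, the expected number of pairs of clauses that share two or more qubits is at most
$\binom nk\binom k2n^{k-2}p^2=O(1)$. By Markov's inequality, with probability $1-o(1)$ all but $\sqrt n$ clauses are
clean. The number $m$ is binomial with mean $\Delta n$, and given the scopes, each clean clause is good independently
with probability $r$. So by Chebyshev's inequality, with probability $1-o(1)$,
\[ m=(1+o(1))\Delta n\qquad\text{and}\qquad M=(1+o(1))\,r\Delta n . \]
For large $n$, this gives $M\ge rm/2>0$ and $M\ge3L_k^2n$.

Now condition on the ordered scopes and on the set $\cG$, where $M\ge3L_k^2n$. All labels are equally likely, so the
labels of the good clauses are independent and uniform. Fix $j$. For $f:[n]\to\{0,\dots,L_j-1\}$, let
\[ X_f=\bigl|\{e\in\cG:a_j(e)=f(e_j)\}\bigr| . \]
Then $D_j=\max_fX_f$, and each $X_f$ is binomial with mean $M/L_j\ge3L_jn$. A union bound over $f$ gives
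\[ \Pr[D_j>2M/L_j]\le L_j^n\exp(-L_jn)\le\exp(-n) . \]
So the instance is balanced except with conditional probability at most $k\exp(-n)$.
\end{proof}

\begin{remark}[Arbitrary scopes]\label{rem:semirandom}
The randomness of the scopes was used only to see that there are enough clauses and that almost all are clean.
Theorem~\ref{thm:main} therefore also holds for any fixed family of at least $\Delta_0n$ scopes, any two sharing at most
one qubit, when only the forbidden states are random.
\end{remark}

\begin{thebibliography}{LLMSS10}

\bibitem[AKS12]{AKS12}
A.~Ambainis, J.~Kempe, and O.~Sattath.
A quantum Lov\'asz local lemma.
\emph{Journal of the ACM}, 59, 2012. arXiv:0911.1696.

\bibitem[And51]{And51}
P.~W. Anderson.
Limits on the energy of the antiferromagnetic ground state.
\emph{Physical Review}, 83:1260, 1951.

\bibitem[AOW15]{AOW15}
S.~R. Allen, R.~O'Donnell, and D.~Witmer.
How to refute a random CSP.
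In \emph{FOCS}, 2015.

\bibitem[BMR10]{BMR10}
S.~Bravyi, C.~Moore, and A.~Russell.
Bounds on the quantum satisfiability threshold.
In \emph{Innovations in Computer Science}, 2010. arXiv:0907.1297.

\bibitem[Bra06]{Bra06}
S.~Bravyi.
Efficient algorithm for a quantum analogue of 2-SAT.
arXiv:quant-ph/0602108, 2006.

\bibitem[CX26]{CX26}
S.~O. Chan and J.~Xu.
Strong refutation for random quantum 3-SAT at constant density.
arXiv:2610.05430, 2026.

\bibitem[Fei02]{Fei02}
U.~Feige.
Relations between average case complexity and approximation complexity.
In \emph{STOC}, 2002.

\bibitem[GN16]{GN16}
D.~Gosset and D.~Nagaj.
Quantum 3-SAT is $\mathrm{QMA}_1$-complete.
\emph{SIAM Journal on Computing}, 45, 2016. arXiv:1302.0290.

\bibitem[KMOW17]{KMOW17}
P.~K. Kothari, R.~Mori, R.~O'Donnell, and D.~Witmer.
Sum of squares lower bounds for refuting any CSP.
In \emph{STOC}, 2017.

\bibitem[LLMSS10]{LLMSS10}
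C.~R. Laumann, A.~M. L\"auchli, R.~Moessner, A.~Scardicchio, and S.~L. Sondhi.
Product, generic, and random generic quantum satisfiability.
\emph{Physical Review A}, 81:062345, 2010. arXiv:0910.2058.

\bibitem[LMSS10]{LMSS10}
C.~R. Laumann, R.~Moessner, A.~Scardicchio, and S.~L. Sondhi.
Phase transitions and random quantum satisfiability.
\emph{Quantum Information \& Computation}, 10, 2010. arXiv:0903.1904.

\bibitem[MU05]{MU05}
M.~Mitzenmacher and E.~Upfal.
\emph{Probability and Computing}.
Cambridge University Press, 2005.

\bibitem[Rav26]{Rav26}
J.~B. Ravelomanana.
A slice-rank drift bound for random quantum $k$-SAT.
arXiv:2607.23847, 2026.

\end{thebibliography}

\end{document}
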